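# A universal first-order continuum limit for lattice quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner, Nakamura and Tadano proved that the square-lattice quantum graph with edge length $\ell$ and $\delta$-couplings $\ell V(j)$ converges to $-\Delta+V$ in the norm resolvent sense. They assume that $V$ is continuous, bounded below and slowly varying. We show that renormalised couplings remove these hypotheses and give the rate $O(\ell)$. The estimate is uniform over all nonnegative locally integrable potentials and all open sets with Dirichlet conditions, and it allows attractive Coulomb singularities. In dimension at least three, no couplings and no translation-covariant identification give a better uniform rate. We also improve the hypotheses and the rate for the original couplings.

## 1. Introduction and results

### 1.1 Setting

Let $d\ge1$ and $\mathbb L=\ell\mathbb Z^d$, and let $\Gamma$ be the metric graph joining nearest neighbours in $\mathbb L$. Put $\mathcal G=L^2(\Gamma,d^{-1}\ell^{d-1}dt)$. For a real sequence $p=(p_j)_{j\in\mathbb L}$ bounded below, let $\mathsf H[p]$ be the operator in $\mathcal G$ with form
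$$\ell^{d-1}\int_\Gamma|\psi'|^2+\ell^d\sum_j p_j|\psi(j)|^2,\qquad \psi\in H^1(\Gamma).$$
It acts as $-d\,\psi''$ on the edges, with a $\delta$-coupling of strength $\alpha_j=\ell p_j$ at $j$. For $p_j=V(j)$ it is the operator $\nu H_1$ of [ENT], with $\nu=d$.

Let $\mathfrak h$ be the sequence space with norm $\|a\|^2=\ell^d\sum|a_j|^2$. Write $D_i$ for the forward difference quotients, $\Delta_\ell=-\sum D_i^*D_i$, and $\|a\|_1^2=\|a\|^2+\|Da\|^2$.

Let $J:\mathfrak h\to L^2(\mathbb R^d)$ be the isometry with $Ja=a_j$ on the cell $C_j=j+[-\ell/2,\ell/2)^d$. Let $I:\mathfrak h\to\mathcal G$ be linear interpolation. Integration over an edge gives
$$I^*I=1+\frac{\ell^2}{6d}\Delta_\ell,\qquad \tfrac13\le I^*I\le1. \tag{1}$$
We use the isometry $\hat I=I(I^*I)^{-1/2}$ and the identification $\Psi=J\hat I^*:\mathcal G\to L^2(\mathbb R^d)$. It does not depend on the potential.

Resolvents of operators in $L^2(\Omega)$, $\Omega\subset\mathbb R^d$, are extended by zero to $L^2(\mathbb R^d)$. For $z\notin\mathbb R$ put
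$$\mathcal E_\ell(H,p,z)=\big\|(H-z)^{-1}-\Psi(\mathsf H[p]-z)^{-1}\Psi^*\big\|+\big\|(\mathsf H[p]-z)^{-1}-\Psi^*(H-z)^{-1}\Psi\big\|.$$

### 1.2 Previous results

Let $V$ be continuous on $\mathbb R^d$, with $q=V+\kappa\ge1$ for some constant $\kappa$. Consider the conditions

* **(A)** $1/q$ is uniformly continuous;
* **(B)** $q(x)\le c_1q(y)$ whenever $|x-y|\le1$.

Exner, Nakamura and Tadano [ENT] proved that under (A) and (B) both resolvent differences above tend to zero for $p_j=V(j)$, with a different choice of $\Psi$.

Their proof uses the lattice theorem of Nakamura and Tadano [NT]. That theorem also gives the rate $\ell^\beta$ for every $\beta<\alpha$ when $1/q$ is Hölder continuous of order $\alpha\le1$. Cornean, Garde and Jensen obtained lattice rates for more general kinetic energies with bounded Hölder potentials [CGJ1], and treated the half-space [CGJ2]. Other lattices are studied in [MNT]. For periodic coefficients on periodic singular structures, first-order estimates are due to Cherednichenko and D'Onofrio [CD].

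I know of no earlier norm resolvent result of this kind, on the graph or on the lattice, for arbitrary nonnegative potentials or arbitrary open sets.

Point sampling cannot give such a result. The set $\bigcup_{k\ge1}\{x\in2^{-k}\mathbb Z^d:|x|\ge k\}$ is locally finite. Take a smooth $V$ with $0\le V\le1$ that vanishes on this set and equals $1$ outside a set of small measure. Sobolev's inequality gives $-\Delta+V\ge\frac12$. But for $\ell=2^{-k}$ only finitely many sampled couplings are nonzero, so $0\in\sigma(\mathsf H[p])$.

### 1.3 New results

Let $\Omega\subset\mathbb R^d$ be any nonempty open set and let $0\le V_0\in L^1_{\rm loc}(\Omega)$. Let $H_0=-\Delta+V_0$ with Dirichlet conditions, defined by closing its form on $C_c^\infty(\Omega)$. Let $V_1$ be a real function on $\mathbb R^d$ with
$$\|V_1u\|\le C_1\|u\|_{H^1}\qquad(u\in H^1(\mathbb R^d)), \tag{2}$$
and put $H=H_0+V_1$. This class contains every locally integrable potential that is bounded below. By Hardy's inequality it also contains the $N$-body Coulomb Hamiltonians in $\mathbb R^{3N}$.

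The *torsion function* of $H_0+1$ is
$$w=(H_0+1)^{-1}1:=\lim_{k\to\infty}(H_0+1)^{-1}1_{B_k},\qquad 0\le w\le1.$$
For $\delta=K\ell$ define
$$\phi(y)=c_d\,\delta^6(\delta^2+|y|^2)^{-d/2-3},\qquad W=\phi*w+\frac{\delta^2}8, \tag{3}$$
where $c_d$ is chosen so that $\int\phi=1$. The renormalised couplings are given by
$$p_j=\frac{1+\Delta_\ell W(j)}{W(j)}-1+\ell^{-d}\int_{C_j}V_1. \tag{4}$$
The first two terms discretise the identity $V_0=(1+\Delta w)/w-1$. They depend nonlocally on $V_0$ and $\Omega$, but not on $z$. For each $\ell$ the sequence $p$ is bounded.

**Theorem 1 (universal limit).** *There is $K=K(d)$ such that, for every $H$ as above and the couplings (4),*
$$\mathcal E_\ell(H,p,z)\le C(d,C_1,z)\,\ell\qquad\big(z\notin\mathbb R,\ 0<\ell\le\ell_0(d,C_1)\big).$$
*Moreover, for some $\kappa=\kappa(d,C_1)$, the spectra of $(H+\kappa)^{-1}$ and $(\mathsf H[p]+\kappa)^{-1}$ are at Hausdorff distance at most $C(d,C_1)\ell$. No constant depends on $\Omega$ or $V_0$.*

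**Theorem 2 (optimality).** *Let $d\ge2$, $z\notin\mathbb R$ and $C_2>0$. There is $c>0$ such that the following holds for all small $\ell$. Let $\Phi:\mathcal G\to L^2(\mathbb R^d)$ commute with translations by $\mathbb L$, with $\|\Phi\|\le C_2$. Then there is $0\le V\in C_c^\infty(\mathbb R^d)$ such that, for every $p$,*
$$\big\|(-\Delta+V-z)^{-1}-\Phi(\mathsf H[p]-z)^{-1}\Phi^*\big\|\ge\begin{cases}c\,\ell,&d\ge3,\\ c\,\ell/\sqrt{\log(1/\ell)},&d=2.\end{cases}$$

Thus the uniform rate in Theorem 1 is optimal for $d\ge3$, and its exponent is optimal for $d=2$. No optimality is claimed for $d=1$.

**Theorem 3 (the original couplings).** *Let $V$ be continuous, $q=V+\kappa\ge1$, $H=-\Delta+V$ on $\mathbb R^d$, and $p_j=V(j)$. Assume (A), and let $\omega$ be the modulus of continuity of $1/q$.*

1. *If (B) holds, then $\mathcal E_\ell(H,p,z)\le C(d,c_1,\kappa,z)\,(\ell+\omega(\ell))$ for small $\ell$.*
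2. *If merely $\inf_{B_1(x)}q\to\infty$ as $q(x)\to\infty$, then $\mathcal E_\ell(H,p,z)\to0$.*

Part 1 reaches the endpoint $\beta=\alpha$ excluded in [NT]. Part 2 strictly extends the theorem of [ENT]. For example, it covers every continuous $V$ tending to $+\infty$, however fast.

### 1.4 Method and credits

That the torsion function governs resolvent convergence goes back, in qualitative form, to Dal Maso and Garroni [DG]. It is also the landscape function of [FM].

Our main tool is a two-point inequality comparing a solution with $w$ (Proposition 7). We derive it from the Caffarelli–Jerison–Kenig monotonicity theorem [CJK], applied to the positive and negative parts of a solution as is usual in free boundary problems. It bounds the consistency error by $\ell$ times a weight that has a bounded lattice supersolution. The maximum principle then gives an $L^\infty$ estimate, and symmetry converts this into an $L^2$ estimate.

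Theorem 2 combines the critical scaling of Cioranescu and Murat [CM] with the Fourier description of shift-invariant spaces [BDR].

## 2. From the lattice to the graph

The following is a variational version of the graph–lattice comparison in [ENT]. Its constants do not depend on $\inf p$.

**Lemma 4.** *Let $H$ be an unbounded self-adjoint operator in $L^2(\Omega)$, and let $h=-\Delta_\ell+p$. Suppose that, for some $\kappa\in\mathbb R$ and $\gamma>0$,*
$$H+\kappa\ge\gamma,\qquad \langle a,(h+\kappa)a\rangle\ge\gamma\|a\|_1^2,\qquad \|(H+\kappa)^{-1}-J(h+\kappa)^{-1}J^*\|\le\varepsilon.$$
*Then $\mathcal E_\ell(H,p,z)\le C(\gamma,\kappa,z)(\varepsilon+\ell)$ for $\ell\le\ell_0(\gamma,\kappa)$. The spectra of $(H+\kappa)^{-1}$ and $(\mathsf H[p]+\kappa)^{-1}$ are at Hausdorff distance at most $C(\gamma,\kappa)(\varepsilon+\ell)$.*

*Proof.* Write $\psi=Ia+\psi_0$, where $\psi_0$ vanishes at the vertices. The form of $\mathsf H[p]$ equals $\langle a,ha\rangle+t_0$, where $t_0=\ell^{d-1}\int|\psi_0'|^2\ge\ell^{-2}\|\psi_0\|^2$. Put $s[\psi]=\langle a,(h+\kappa)a\rangle+t_0$. By (1),
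$$\big|\|\psi\|^2-\|a\|^2\big|\le\ell^2\|Da\|^2+2\|a\|\|\psi_0\|+\|\psi_0\|^2\le C\ell\,s[\psi].$$
So the form of $\mathsf H[p]+\kappa$ lies between $(1-C\ell)s$ and $(1+C\ell)s$. Maximising separately over $a$ and $\psi_0$ gives
$$\sup_\psi\big(2\operatorname{Re}\langle f,\psi\rangle-s[\psi]\big)=\langle f,I(h+\kappa)^{-1}I^*f\rangle+O(\ell^2)\|f\|^2.$$
The variational formula for the inverse therefore gives $\|(\mathsf H[p]+\kappa)^{-1}-I(h+\kappa)^{-1}I^*\|\le C\ell$. By (1), $\|(\hat I-I)a\|\le\ell\|Da\|$, so we may replace $I$ by $\hat I$ here.

Regard $L^2(\mathbb R^d)$ and $\mathcal G$ as subspaces of $\mathfrak h\oplus(J\mathfrak h)^\perp\oplus(\hat I\mathfrak h)^\perp$. Then $\Psi$ is the orthogonal projection from $\mathcal G$ to $L^2(\mathbb R^d)$. The zero extensions $X$ and $Y$ of $(H+\kappa)^{-1}$ and $(\mathsf H[p]+\kappa)^{-1}$ are self-adjoint, and $\|X-Y\|\le\varepsilon+C\ell$. This proves the spectral assertion.

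For the resolvents at $z$, use
$$X(1-\zeta X)^{-1}-Y(1-\zeta Y)^{-1}=(1-\zeta X)^{-1}(X-Y)(1-\zeta Y)^{-1} \tag{5}$$
with $\zeta=z+\kappa$, and compress to each of the two subspaces. ∎

## 3. Averaging and symmetrisation

In Sections 3–5 we assume $K\ge\sqrt d$ and $\delta=K\ell\le1$. **Constants in $\lesssim$ and $\asymp$ depend only on $d$, and not on $K$.** Sums over $r$ run over $\mathcal D=\{2^n\delta:n\ge0\}$. The mean of $g$ over $B_r(x)$ is written $\langle g\rangle_r(x)$.

The kernel (3) satisfies $\int|y|^2\phi=d\delta^2/4$ and $|\nabla^n\phi|\lesssim(\delta+|y|)^{-n}\phi$ for $n\le4$. Also
$$\phi\asymp\sum_r(\delta/r)^6\frac{1_{B_r}}{|B_r|},\qquad \phi(x+y)\lesssim(1+|y|/\delta)^{d+6}\phi(x). \tag{6}$$

Let $F$ be a smooth radial solution of $\Delta F=\phi$. Newton's formula for $\nabla F$ gives $|\nabla^nF|\lesssim(\delta+|y|)^{2-d-n}$ for $1\le n\le6$. Define the even functions
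$$T=(\Delta_\ell-\Delta)F=\frac{\ell^2}6\sum_i\int_{-1}^1(1-|t|)^3\,\partial_i^4F(\cdot+t\ell e_i)\,dt,\qquad \tilde\phi=\phi+T.$$
Then $\int T=0$, $\int\tilde\phi=1$ and
$$\Delta\tilde\phi=\Delta_\ell\phi. \tag{7}$$
For $n\le2$ we have
$$|\nabla^nT|\lesssim\frac{\ell^2}{(\delta+|y|)^{d+2+n}},\qquad |\Delta T|\lesssim\frac{\ell^2\phi}{(\delta+|y|)^4}, \tag{8}$$
$$|\nabla^n\tilde\phi|\lesssim\frac{\delta^2}{(\delta+|y|)^{d+2+n}},\qquad |\Delta\tilde\phi|\lesssim\frac{\phi}{(\delta+|y|)^2}. \tag{9}$$
The operator $\Delta_\ell$ annihilates $\mathbb L$-periodic functions. So by (7) the periodisation of $\tilde\phi$ is harmonic, hence constant:
$$\ell^d\sum_{j\in\mathbb L}\tilde\phi(y-j)=1. \tag{10}$$

We use standard bounds for the kernel $\pi_t$ of $e^{t\Delta_\ell}$; see [D]. For $t\ge\ell^2$,
$$\pi_t(j)\lesssim\Big(\frac{\ell}{\sqrt t}\Big)^d\Big(1+\frac{|j|}{\sqrt t}\Big)^{-d-1},\qquad \pi_t(j)\gtrsim\Big(\frac{\ell}{\sqrt t}\Big)^d\quad\text{if }|j|\le2\sqrt t. \tag{11}$$
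Since $\pi_t$ is a product of unimodal one-dimensional kernels, $\sum_j|D_i\pi_t(j)|\lesssim t^{-1/2}$ for all $t>0$. Integration against $e^{-t}$ gives
$$\|(1-\Delta_\ell)^{-1}D_i\|_{\infty\to\infty}\lesssim1. \tag{12}$$

Let $Pf$ and $\tilde Pf$ be the restrictions of $\phi*f$ and $\tilde\phi*f$ to $\mathbb L$.

**Lemma 5.** *Let $1\le q\in L^\infty(\mathbb R^d)$ and $R=(-\Delta+q)^{-1}$. Let $\hat q$ be a bounded real sequence. Suppose that $\hat R=(-\Delta_\ell+\hat q)^{-1}$ exists on bounded sequences and is a nonnegative symmetric matrix with $\hat R(1+|\hat q|)\lesssim1$. If*
$$\|PR-\hat R\tilde P\|_{\infty\to\infty}\le\varepsilon,$$
*then $\|R-J\hat RJ^*\|_{L^2\to L^2}\lesssim\varepsilon+\delta$.*

*Proof.* The operator $P^*a=\ell^d\sum a_j\phi(\cdot-j)$ has norm $\lesssim1$ in both the supremum and the $L^2$ norms.

The operator $S=\tilde PP^*$ is convolution with $s_j=\ell^d(\tilde\phi*\phi)(j)$. By (10), $\sum s_j=1$, and by (9), $\sum|j||s_j|\lesssim\delta$. Telescoping each translation gives $S-1=\sum_iD_iS_i$ with $\|S_i\|_{\infty\to\infty}\lesssim\delta$.

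Since $\hat R=\big(1-\hat R(\hat q-1)\big)(1-\Delta_\ell)^{-1}$, (12) gives $\|\hat R(S-1)\|_{\infty\to\infty}\lesssim\delta$. Hence
$$\|PRP^*-\hat R\|_{\infty\to\infty}\lesssim\varepsilon+\delta.$$
This matrix is symmetric, so Schur's test gives the same bound on $\mathfrak h$.

For $g\in H^1$ we have $\|g-\phi*g\|\lesssim\delta\|\nabla g\|$. By (6), $|\phi*g-JPg|\lesssim\ell\,\phi*|\nabla g|$ pointwise. As $\|\nabla R\|\le1$, it follows that $\|(1-JP)R\|\lesssim\delta$. Therefore $\|R-JPRP^*J^*\|\lesssim\delta$, and the lemma follows. ∎

## 4. A two-point inequality

We use the following consequence of [CJK, Theorem 1.3 and Remark 1.5]. Let $d\ge3$. Let $U_\pm$ be continuous on $\mathbb R^d$, with $0\le U_\pm\le1$, $U_+U_-=0$, $U_\pm(0)=0$ and $\Delta U_\pm\ge-1$ in distributions. Then $A_\pm(r)=\int_{B_r}|\nabla U_\pm|^2|x|^{2-d}dx$ satisfy
$$A_\pm(1)\lesssim1,\qquad A_+(r)A_-(r)\lesssim r^4\quad(0<r\le1). \tag{13}$$

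**Lemma 6.** *Let $d\ge1$ and let $U$ be continuous on $\mathbb R^d$ with $|U|\le1$. Suppose its positive and negative parts satisfy $\Delta U_\pm\ge-1$. Then $U_+(x)U_-(y)\lesssim|x-y|^2$.*

*Proof.* By adding dummy variables we may assume $d\ge3$. If the left side is nonzero, then $U$ vanishes at a point of the segment $[x,y]$. Take that point as the origin.

Put $a_\pm(r)=\sup_{B_r}U_\pm$ and $\Pi=a_+a_-\le1$. It suffices to prove $\Pi(r)\lesssim r^2$ for $r\le1$. The mean value inequality gives
$$a_\pm(r/2)\le2^d\langle U_\pm\rangle_r(0)+r^2. \tag{14}$$

Suppose one of the sets $\{U_\pm>0\}$ occupies at most the fraction $2^{-d-3}$ of $B_r$. Then (14) gives $\Pi(r/2)\le\Pi(r)/8+r^2$.

Otherwise each of $U_\pm$ vanishes on at least that fraction of $B_r$. Poincaré's inequality then gives $\langle U_\pm\rangle_r(0)\lesssim A_\pm(r)^{1/2}$. By (13) and (14), $\Pi(r/2)\lesssim r^2$.

In both cases $\Pi(r/2)/(r/2)^2\le\frac12\Pi(r)/r^2+C$. Iterating from $r=1$ and using monotonicity of $\Pi$ finishes the proof. ∎

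For the rest of this section and in Section 5, let $1\le q\in L^\infty$, $R=(-\Delta+q)^{-1}$ and $w=R1\in(0,1]$. Let $u=Rf$, where $f$ is real and $|f|\le1$. Then $|u|\le w$. Both functions lie in $W^{2,s}_{\rm loc}$ for every $s<\infty$, and have bounded gradient and bounded Laplacian.

**Proposition 7.** *For all $x,y\in\mathbb R^d$,*
$$|u(x)w(y)-u(y)w(x)|\lesssim|x-y|\sqrt{w(x)w(y)}. \tag{15}$$

*Proof.* Put $g=u/w$ and assume $g(x)\ge g(y)$. Let $c=\frac12(g(x)+g(y))$ and $U=\frac12(u-cw)$. Then $|U|\le1$ and $\Delta U=qU-\frac12(f-c)$. Kato's inequality gives $\Delta U_\pm\ge-1$. By Lemma 6,
$$\tfrac1{16}\,w(x)w(y)\,(g(x)-g(y))^2=U_+(x)U_-(y)\lesssim|x-y|^2.$$
Multiply by $w(x)w(y)$ and take square roots. ∎

## 5. The lattice estimate for bounded potentials

Define $W$ by (3), so that $\delta^2/8\le W\le2$. Put
$$\hat q=\frac{1+\Delta_\ell W}{W},\qquad \hat L=-\Delta_\ell+\hat q\quad\text{on }\mathbb L.$$
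By construction $\hat LW=1$.

**Proposition 8.** *For a sufficiently large $K=K(d)$,*
$$\langle a,\hat La\rangle\ge\tfrac14\|a\|_1^2,\qquad \|R-J\hat L^{-1}J^*\|\lesssim\delta. \tag{16}$$

The proof occupies this section.

### 5.1 Spherical means and a weight

Set
$$\mu=qw=1+\Delta w,\qquad \bar\mu=\phi*\mu=1+\Delta W,\qquad Q=\frac{\bar\mu}W,\qquad E=\frac{(\Delta_\ell-\Delta)W}{W}.$$
Then $\hat q=Q+E$. Since $|\Delta\phi|\lesssim\delta^{-2}\phi$, we have $0\le Q\lesssim\delta^{-2}$.

Fix a base point $x$ and translate it to the origin. In pointwise estimates, $W,\bar\mu,Q,E$ without an argument are evaluated there. Put
$$v(y)=w(y)+\frac{|y|^2}{2d},\qquad \bar v(y)=(\phi*v)(y)=W(y)+\frac{|y|^2}{2d}.$$
The last identity is the reason for the constant $\delta^2/8$ in (3). We have $\Delta v=\mu\ge0$ and $\Delta\bar v=\bar\mu\ge0$. In particular $v\le\bar v$, that is, $w\le W$ everywhere.

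Let $m_r=\langle\mu\rangle_r(0)$ and $\bar m_r=\langle\bar\mu\rangle_r(0)$. Let $M_r$ and $\bar M_r$ be the means of $v$ and $\bar v$ over $\partial B_r$. The divergence theorem and Poisson's formula give
$$M_r=M_0+\frac1d\int_0^rs\,m_s\,ds,\qquad r^2m_r\lesssim M_{2r}-M_r\lesssim r^2m_{2r},\qquad r^2+\sup_{B_r}v\lesssim M_{2r}. \tag{17}$$
The same relations hold with bars, and $\bar M_0=W$. Also $m_r\lesssim\bar m_r$ for $r\ge\delta$, because $\phi*1_{B_r}\gtrsim1$ on $B_r$.

Put $W_r^*(x)=r^2+\sup_{B_r(x)}W$. By (17) and (6),
$$\bar M_r\le W_r^*\lesssim\bar M_{2r},\qquad W_r^*\lesssim(r/\delta)^{d+6}W\quad(r\ge\delta). \tag{18}$$
By (6), each of $\bar\mu$, $W$ and $W_r^*$ changes by at most a bounded factor over distances at most $\delta$.

Define the weight
$$\Lambda(x)=\sum_r\Big(\frac\delta r\Big)^{1/2}\frac{\langle\bar\mu\rangle_r(x)}{W^*_{8r}(x)}.$$
By (17), $\Lambda\lesssim\delta^{-2}$.

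**Lemma 9 (barrier).** *There is a function $b$ on $\mathbb L$ with $1\le b\lesssim1$ and $(-\Delta_\ell+Q)b\ge\Lambda$.*

*Proof.* Fix $r\in\mathcal D$ and put $\sigma=\bar\mu/W^*_{4r}$. Then $0\le\sigma\le Q$.

On $B_r(x)$ we have $W_{4r}^*\ge W_{2r}^*(x)\ge\bar M_{2r}$, where the last quantity refers to the base point $x$. Hence (17) gives, for every $x$,
$$\int_0^rs\,\langle\sigma\rangle_s(x)\,ds\le d,\qquad \langle\sigma\rangle_r(x)\lesssim r^{-2}.$$
By covering, $\langle\sigma\rangle_s\lesssim r^{-2}$ for all $s\ge r$. Consequently, uniformly in $k\ge0$,
$$\int_0^{r^2}\langle\sigma\rangle_{2^k\sqrt t}\,dt=2\cdot4^{-k}\int_0^{2^kr}s\,\langle\sigma\rangle_s\,ds\lesssim1.$$

The values of $\sigma$ on any one cell are comparable. So (11) gives $e^{t\Delta_\ell}\sigma\lesssim\sum_{k\ge0}2^{-k}\langle\sigma\rangle_{2^k\sqrt t}$ on $\mathbb L$ for $t\ge\ell^2$. For $t\le\ell^2$ we use $\sigma\lesssim\delta^{-2}$. It follows that
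$$0\le\beta:=\int_0^{r^2}e^{t\Delta_\ell}\sigma\,dt\le C_0(d).$$

Put $b_r=C_0+1-\beta\ge1$. Since $\Delta_\ell\beta=e^{r^2\Delta_\ell}\sigma-\sigma$ and $Qb_r\ge\sigma$,
$$(-\Delta_\ell+Q)b_r(x)\ge e^{r^2\Delta_\ell}\sigma(x)\gtrsim\frac{\langle\bar\mu\rangle_r(x)}{W^*_{8r}(x)}.$$
The last step uses the lower bound in (11), and $W^*_{4r}\le W^*_{8r}(x)$ on $\overline{B_{2r}(x)}$. Take $b=C\sum_r(\delta/r)^{1/2}b_r$ with $C=C(d)$ large. ∎

**Lemma 10 (stopping scale).** *At every base point there is $\rho\in\mathcal D$ such that*
$$\rho\lesssim1,\qquad W^*_{32\rho}\lesssim W,\qquad Q+\sum_{r\le4\rho}\frac\delta r\,\frac{m_r}W+\frac\delta{\rho^3}\lesssim\Lambda. \tag{19}$$

*Proof.* Let $\rho$ be the least element of $\mathcal D$ with $\bar M_{128\rho}>2W$. If $\rho>\delta$, then $W^*_{32\rho}\lesssim\bar M_{64\rho}\le2W$. If $\rho=\delta$, the bound $W^*_{32\rho}\lesssim W$ follows from (18). In both cases $\rho^2\lesssim W\le2$.

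The bounds for $Q$ and for the sum now follow from the definition of $\Lambda$, since $\bar\mu\asymp\bar m_\delta$ and $m_r\lesssim\bar m_r$.

For the last term, let $n=d+6$. Choose $s\in\mathcal D$, $s\ge128\rho$, that maximises $s^{-6n}\bar M_s$ in this range. The maximum exists by (18). Then $\bar M_{16s}\lesssim\bar M_s$ and
$$\Big(\frac s{128\rho}\Big)^{6n}\le\frac{\bar M_s}{\bar M_{128\rho}}\lesssim\Big(\frac s\delta\Big)^n.$$
Thus $(s/\delta)^5\lesssim(\rho/\delta)^6$. Since $\bar M_s>2\bar M_0$, (17) and (18) give
$$W^*_{8s}\lesssim\bar M_s\le2(\bar M_s-\bar M_0)\lesssim\sum_{r\le s}r^2\bar m_r.$$
Therefore
$$1\lesssim\sum_{r\le s}r^2\frac{\bar m_r}{W^*_{8r}}\le\delta^2(s/\delta)^{5/2}\Lambda\lesssim\frac{\rho^3}\delta\,\Lambda.\qquad∎$$

Below, $\chi$ is a smooth cutoff supported in $B_\rho$ and equal to $1$ on $B_{\rho/2}$, with $|\nabla^n\chi|\lesssim\rho^{-n}$ for $n\le2$.

### 5.2 The two errors

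**Lemma 11.** $|E|\lesssim K^{-2}\Lambda$.

*Proof.* The operator $\Delta_\ell-\Delta$ annihilates quadratic polynomials. Hence
$$WE=\int v\,\Delta T=\int\chi T\mu+\int v\,\Delta\big((1-\chi)T\big).$$
By (8), the first integral on the right is $O\big(\sum_{r\le\rho}\ell^2r^{-2}m_r\big)$. Again by (8),
$$\big|\Delta((1-\chi)T)\big|\lesssim\ell^2\rho^{-4}\big(\rho^{-d}1_{B_\rho}+\phi\big).$$
We have $\sup_{B_\rho}v\le W_\rho^*\lesssim W$ and $\int\phi v=W$. So the second integral is $O(\ell^2\rho^{-4}W)$. Now use $\ell=\delta/K$ and (19). ∎

**Lemma 12 (consistency).** $|\hat LPu-\tilde Pf|\lesssim\delta\Lambda$ *on* $\mathbb L$.

*Proof.* At the base point put $c=(\phi*u)(0)/W\in[-1,1]$ and $U=u-cw$. Then $|U|\le2w$ and $\Delta U=qU-(f-c)$. By the definition of $\hat q$ and (7),
$$(\hat LPu-\tilde Pf)(0)=-\Delta_\ell(\phi*U)(0)+c-(\tilde\phi*f)(0)=-\int\tilde\phi\,qU. \tag{20}$$

*Step 1: a bound on $U$.* Put
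$$\Theta=\int\phi(y)\,(1+|y|/\delta)\sqrt{v(y)}\,dy.$$
Since $\sqrt v\gtrsim|y|+w$, we have $\Theta\gtrsim\delta+W$. The kernel $\phi$ has a finite fourth moment, so Cauchy–Schwarz gives $\Theta^2\lesssim\int\phi\,(1+|y|/\delta)^{-2}v$.

This last integral is at most $W$. By (6) and (17) it is also
$$\lesssim\sum_r(\delta/r)^8M_r\lesssim M_\delta+\sum_r(\delta/r)^8r^2m_r\lesssim M_\delta+\delta^2\bar\mu.$$
Thus
$$\delta+W\lesssim\Theta\lesssim\min\big(\sqrt W,\ \sqrt{M_\delta}+\delta\sqrt{\bar\mu}\big). \tag{21}$$
Next,
$$W\,U(y)=\int\phi(y')\big[u(y)w(y')-u(y')w(y)\big]dy'+\frac{\delta^2}8u(y).$$
Using (15), $|u|\le\sqrt w$ and $\delta\lesssim\Theta$, we obtain
$$|U(y)|\lesssim(\delta+|y|)\sqrt{w(y)}\,\frac\Theta W\lesssim(\delta+|y|)\sqrt{\frac{w(y)}W}. \tag{22}$$

*Step 2: a bound on $qU$.* We claim that for $r\in\mathcal D$,
$$\langle q|U|\rangle_r(0)\lesssim\frac{r\,m_{4r}+\delta\bar\mu}W. \tag{23}$$
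Let $A=r^2+\sup_{B_{2r}}|U|$. By (17), (21) and (22),
$$A\lesssim r\sqrt{M_{4r}}\;\Theta/W.$$

Let $G$ be the Dirichlet Green operator of $-\Delta$ on $B_{2r}$. Kato's inequality gives $\Delta|U|\ge q|U|-2$, so $|U|+G(q|U|-2)$ is subharmonic. By the maximum principle,
$$G(q|U|)\lesssim A\quad\text{on }B_{2r}.$$
Evaluating at the centre gives the first bound $\langle q|U|\rangle_r(0)\lesssim A/r^2$.

The function $v+G\mu$ is nonnegative and harmonic in $B_{2r}$, with value $M_{2r}$ at the centre. By Harnack's inequality it is $\gtrsim M_{2r}$ on $B_r$. Multiply this inequality by $q|U|$, integrate, and use the symmetry of $G$:
$$M_{2r}\int_{B_r}q|U|\lesssim\int_{B_r}q|U|\,v+\int_{B_{2r}}G(q|U|)\,\mu\lesssim A\int_{B_{2r}}\mu.$$
Here we used $q|U|v\le|U|\mu+r^2\mu$ on $B_r$, which follows from $qw=\mu$ and $q|U|\le2\mu$. This gives the second bound $\langle q|U|\rangle_r(0)\lesssim A\,m_{2r}/M_{2r}$.

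Put $Z=M_{4r}-M_{2r}$, so that $r^2m_{2r}\lesssim Z\lesssim r^2m_{4r}$. Combining the two bounds,
$$\langle q|U|\rangle_r(0)\lesssim\frac A{r^2}\min\Big(1,\frac Z{M_{2r}}\Big)\le\frac{2AZ}{r^2M_{4r}}\lesssim\frac{Z\,\Theta}{rW\sqrt{M_{4r}}}\lesssim\frac{Z+\delta\sqrt{Z\bar\mu}}{rW}.$$
The last step uses (21), $M_\delta\le M_{4r}$ and $Z\le M_{4r}$. Since $\delta\sqrt{Z\bar\mu}\le Z+\delta^2\bar\mu$ and $r\ge\delta$, (23) follows.

*Step 3: the integral in (20).* By (9), (23) and (19),
$$\Big|\int\chi\tilde\phi\,qU\Big|\lesssim\sum_{r\le\rho}\Big(\frac\delta r\Big)^2\frac{r\,m_{4r}+\delta\bar\mu}W\lesssim\delta\Lambda.$$
For the remaining part, substitute $qU=\Delta U+f-c$ and integrate by parts:
$$\int(1-\chi)\tilde\phi\,qU=\int U\,\Delta\big((1-\chi)\tilde\phi\big)+\int(1-\chi)\tilde\phi\,(f-c).$$
The last integral is $O(\delta^2\rho^{-2})$, hence $O(\delta^2\rho^{-3})$ because $\rho\lesssim1$. By (9),
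$$\big|\Delta((1-\chi)\tilde\phi)\big|\lesssim\delta^2\rho^{-d-4}1_{B_\rho}+|y|^{-2}\phi\,1_{\{|y|\ge\rho\}}.$$
By (22) and (19), $|U|\lesssim\rho$ on $B_\rho$. Outside $B_\rho$ we use (22), Cauchy–Schwarz and $\int\phi w\le W$. This gives
$$\int\big|U\,\Delta((1-\chi)\tilde\phi)\big|\lesssim\frac{\delta^2}{\rho^3}+\frac1\rho\Big(\int_{|y|\ge\rho}\phi\Big)^{1/2}\lesssim\frac{\delta^2}{\rho^3}.$$
Finally $\delta^2\rho^{-3}\lesssim\delta\Lambda$ by (19). ∎

### 5.3 Proof of Proposition 8

By Lemmas 9 and 11 we can fix $K=K(d)$ so that $2|E|b\le\Lambda$. Since $Q\ge0$,
$$\hat Lb\ge\Lambda/2,\qquad (-\Delta_\ell+2\hat q)b\ge0. \tag{24}$$

The ground state representation says that a lattice Schrödinger operator $L$ dominates, as a form, multiplication by $(Lg)/g$ for any positive $g$. With $g=W$ it gives $\hat L\ge1/W\ge\frac12$. With $g=b$ and (24) it gives $-\Delta_\ell+2\hat q\ge0$, that is, $\hat L\ge-\frac12\Delta_\ell$. Averaging these two bounds proves the first part of (16).

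Write $\hat L=\lambda-N$, with $\lambda$ so large that the symmetric matrix $N$ has nonnegative entries. Then $NW=\lambda W-1\le(\lambda-\frac12)W$. So the Neumann series for $\hat R=\hat L^{-1}$ converges in the norm $\sup|a|/W$, which is equivalent to the supremum norm. In particular $\hat R$ is a nonnegative symmetric matrix.

We have $\hat R1=W\le2$, and (24) gives $\hat R\Lambda\le2b\lesssim1$. By Lemmas 10 and 11, $|\hat q|\lesssim\Lambda$, so $\hat R(1+|\hat q|)\lesssim1$. By Lemma 12,
$$|PRf-\hat R\tilde Pf|\lesssim\delta\,\hat R\Lambda\lesssim\delta\qquad(|f|\le1).$$
Lemma 5 now gives the second part of (16). ∎

## 6. Proof of Theorem 1

From now on $K=K(d)$ is fixed.

**Step 1: general $\Omega$ and $V_0$.** Let $\mathcal R$ be the strong closure of $\{(-\Delta+q)^{-1}:1\le q\in L^\infty\}$. We show that (16) holds for every $R\in\mathcal R$, with $w=R1$.

Let $R_n\to R$ strongly, where each $R_n$ comes from a bounded potential. For $f\ge0$ we have $0\le R_nf\le(1-\Delta)^{-1}f$, and the same holds for $R$. The functions $(1-\Delta)^{-1}1_{\mathbb R^d\setminus B_k}$ tend to zero locally uniformly as $k\to\infty$. Hence $R_n1\to R1$ in $L^2_{\rm loc}$, and all these functions lie between $0$ and $1$.

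For fixed $\ell$ it follows that $\hat q_n\to\hat q$ pointwise and boundedly. The first bound in (16) passes to the limit, and $\hat L_n^{-1}\to\hat L^{-1}$ strongly. So the second bound passes to the limit too.

Next, $(H_0+1)^{-1}\in\mathcal R$. To see this, take open sets $\Omega_k\Subset\Omega$ increasing to $\Omega$. Put $q_{k,n}=1+\min(V_0,n)$ on $\Omega_k$ and $q_{k,n}=1+n$ elsewhere. As $n\to\infty$, the forms of $-\Delta+q_{k,n}$ increase to the restriction of the form of $H_0+1$ to
$$\Big\{u\in H^1(\mathbb R^d):\ u=0\text{ a.e. outside }\Omega_k,\ \int V_0|u|^2<\infty\Big\}.$$
These spaces increase with $k$, and their union contains the form core $C_c^\infty(\Omega)$. The monotone convergence theorems for forms [S] give strong convergence of the resolvents, first in $n$ and then in $k$.

Thus (16) holds for $R=(H_0+1)^{-1}$.

**Step 2: the perturbation $V_1$.** For the couplings (4), the operator $h=-\Delta_\ell+p$ is
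$$h=h_0+J^*V_1J,\qquad h_0=\hat L-1.$$
The function $|Ja|$ is at most $2^d$ times the multilinear interpolant of $|a|$. That interpolant has $H^1$ norm at most $\|a\|_1$. So (2) gives
$$\|V_1Ja\|\le2^dC_1\|a\|_1. \tag{25}$$
By (2), (16) and (25), for a large $\kappa=\kappa(d,C_1)\ge1$ we have the form bounds
$$\langle a,(h+\kappa)a\rangle\ge\tfrac18\|a\|_1^2,\qquad \langle u,(H+\kappa)u\rangle\ge\tfrac18\|u\|_{H^1}^2.$$

Put
$$X_0=(H_0+\kappa)^{-1},\quad X=(H+\kappa)^{-1},\quad Y_0=J(h_0+\kappa)^{-1}J^*,\quad Y=J(h+\kappa)^{-1}J^*.$$
The operators $V_1X$ and $V_1Y$ have norms bounded in terms of $d$ and $C_1$. Apply (5) to $R$ and $J\hat L^{-1}J^*$ with $\zeta=1-\kappa\le0$. By (16) this gives $\|X_0-Y_0\|\lesssim\ell$.

The resolvent identities read $X=(1-V_1X)^*X_0$ and $Y=Y_0(1-V_1Y)$. Since $(V_1X)^*Y=XV_1Y$, they imply
$$X-Y=(1-V_1X)^*(X_0-Y_0)(1-V_1Y).$$
Hence $\|X-Y\|\le C(d,C_1)\ell$. Lemma 4 completes the proof. ∎

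## 7. Proof of Theorem 2

Constants in this section may depend on $d$, $z$ and $C_2$.

**Step 1: reduction to one subspace.** If $\psi$ is in the domain of $\mathsf H[p]$ and has vertex values $a$, then $\|\psi-Ia\|\le C\ell^2\|\mathsf H[p]\psi\|$. So for every $p$ and $f$,
$$\operatorname{dist}\big(\Phi(\mathsf H[p]-z)^{-1}\Phi^*f,\ \mathcal S\big)\le C\ell^2\|f\|,\qquad \mathcal S:=\Phi I\mathfrak h. \tag{26}$$

The closure of $\mathcal S$ is spanned by the $\mathbb L$-translates of a single function. Let $\mathcal C=[0,2\pi/\ell)^d$, and let $k$ range over $(2\pi/\ell)\mathbb Z^d$. There are then unit vectors $(\theta_k(\xi))_k$, $\xi\in\mathcal C$, such that for every $g\in\mathcal S$ the vector $(\hat g(\xi+k))_k$ is almost everywhere a multiple of $(\theta_k(\xi))_k$. Here $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$. For any $u\in L^2$,
$$(2\pi)^d\operatorname{dist}(u,\mathcal S)^2\ge\int_{\mathcal C}\Big(\sum_k|\hat u(\xi+k)|^2-\Big|\sum_k\hat u(\xi+k)\overline{\theta_k(\xi)}\Big|^2\Big)d\xi.$$

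Replace $u$ by $u(\cdot-t)$ and average over $t\in[0,\ell]^d$. The cross terms vanish, leaving $\int_{\mathcal C}\sum_k|\hat u(\xi+k)|^2(1-|\theta_k|^2)\,d\xi$. Take $k_i=2\pi i\,e_1/\ell$ for $i=1,2$. Since $|\theta_{k_1}|^2+|\theta_{k_2}|^2\le1$, there is a $t$ with
$$\operatorname{dist}\big(u(\cdot-t),\mathcal S\big)^2\ge(2\pi)^{-d}\int_{\mathcal C}\min_{i=1,2}|\hat u(\xi+k_i)|^2\,d\xi. \tag{27}$$

**Step 2: the example.** Let $\epsilon=\ell^{d-2}$ if $d\ge3$, and $\epsilon=1/\log(1/\ell)$ if $d=2$. Choose $s\in\ell\mathbb N$ with $s^d\asymp\epsilon$. Then $s\to0$ and $s/\ell\to\infty$ as $\ell\to0$.

Fix a radial $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$ and $\hat\eta\ge\frac12$ on $[0,6\pi]^d$. Put $\eta_r=r^{-d}\eta(\cdot/r)$. Let $\beta$ be the Newtonian potential of $c_0\epsilon(\eta_\ell-\eta_s)$. By Newton's theorem $\beta$ is supported in $B_s$. By the choice of $\epsilon$, $|\beta|\le\frac12$ if the constant $c_0>0$ is small.

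Let $x_1,\dots,x_n$ be the points of $2s\mathbb Z^d\cap B_1$, so that $n\asymp1/\epsilon$. Fix $\zeta\in C_c^\infty$ equal to $1$ on $B_2$, and put
$$u=\zeta-\sum_m\beta(\cdot-x_m),\qquad V=\frac{c_0\epsilon}u\sum_m\eta_\ell(\cdot-x_m),$$
with $V=0$ outside $B_2$. Since $u\ge\frac12$ on $B_2$, we have $0\le V\in C_c^\infty$. Moreover
$$(-\Delta+V)u=-\Delta\zeta+c_0\epsilon\sum_m\eta_s(\cdot-x_m).$$
So $f=(-\Delta+V-z)u$ satisfies $\|f\|\le C$.

On $\mathcal C+k_1$ and $\mathcal C+k_2$, for small $\ell$,
$$\hat\beta(\xi)=c_0\epsilon\,\frac{\hat\eta(\ell\xi)-\hat\eta(s\xi)}{|\xi|^2}\gtrsim\epsilon\ell^2.$$
The $L^2$ norm of $\hat\zeta$ on these sets is smaller than any power of $\ell$. Since the $x_m$ are distinct points of $\mathbb L$, the function $\sum_me^{-ix_m\cdot\xi}$ is periodic, with squared $L^2(\mathcal C)$ norm $n(2\pi/\ell)^d$. The right side of (27) is therefore
$$\gtrsim\epsilon^2\ell^4\,n\,\ell^{-d}\asymp\epsilon\,\ell^{4-d}.$$
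This equals $\ell^2$ for $d\ge3$, and $\ell^2/\log(1/\ell)$ for $d=2$. Translate $u$, $V$ and $f$ by $t$, and compare with (26). ∎

## 8. Proof of Theorem 3

Let $R=(-\Delta+q)^{-1}$ and $\hat R=(-\Delta_\ell+q|_{\mathbb L})^{-1}$. By Lemma 4 with $\gamma=1$, it suffices to estimate $\|R-J\hat RJ^*\|$.

**Step 1: bounded $q$.** Put $w=R1$ and $N=1+\sup qw$. Let $u=Rf$ with $|f|\le1$. Then $|u|\le1$ and $|\Delta u|\le N$, so $|\nabla u|\lesssim N$. By (7), at $j\in\mathbb L$,
$$(-\Delta_\ell+q)Pu-\tilde Pf=-q(j)\,(T*u)(j)+\int\tilde\phi(y)\big(q(j)-q(j-y)\big)u(j-y)\,dy.$$
Since $\int T=0$, (8) gives $|T*u|\lesssim N\ell$. Also
$$|q(j)-q(j-y)|\,|u(j-y)|\le N\,q(j)\,\omega(|y|)\le N\,q(j)\,(1+|y|/\ell)\,\omega(\ell).$$
By (9), the residual is therefore $O\big(N(\ell+\omega(\ell))\,q(j)\big)$. The matrix $\hat R$ is nonnegative and $\hat Rq=1$. Lemma 5 gives
$$\|R-J\hat RJ^*\|\lesssim N\,(\ell+\omega(\ell)). \tag{28}$$

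We also note that if $q\ge\lambda$ on $B_1(x)$, then
$$w(x)\le(2d+1)/\lambda. \tag{29}$$
This follows by comparison with $(2d+1)/\lambda+|y-x|^2$. Since $\Delta_\ell|y|^2=2d$, the same bound holds for $\hat R1$ at lattice points.

**Step 2: truncation.** For general $q$ put $q_n=\min(q,n)$, with corresponding $R_n$, $\hat R_n$ and $w_n$. The modulus of continuity of $1/q_n$ is at most $\omega$. By monotone convergence, $R_n\to R$ and $\hat R_n\to\hat R$ strongly.

Under (B), (29) gives $q_nw_n\le(2d+1)c_1$ for all $n$. Letting $n\to\infty$ in (28) proves part 1.

For part 2, put
$$\lambda_n=\min\big(n,\ \inf\{q(y):|x-y|<1,\ q(x)\ge n\}\big).$$
By hypothesis $\lambda_n\to\infty$. Let $n'>n$ and $e=w_n-w_{n'}\ge0$. On $\{q\ge n\}$, (29) gives $e\le(2d+1)/\lambda_n$. On $\{q<n\}$ we have $\Delta e=qe\ge e$. Since $e$ is bounded, the maximum principle gives $e\le(2d+1)/\lambda_n$ everywhere.

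The kernel of $R_n-R_{n'}$ is nonnegative and symmetric, and $(R_n-R_{n'})1=e$. Schur's test and the limit $n'\to\infty$ give $\|R_n-R\|\le(2d+1)/\lambda_n$. The same argument applies on the lattice, uniformly in $\ell$. Combining these bounds with (28) for $q_n$,
$$\|R-J\hat RJ^*\|\lesssim n\,(\ell+\omega(\ell))+\lambda_n^{-1}.$$
Let $\ell\to0$ and then $n\to\infty$. ∎
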